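\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\SFHL}{\underrightarrow{\mathrm{SFH}}}
\newcommand{\HFKM}{\mathrm{HFK}^-}
\newcommand{\CFKM}{\mathrm{CFK}^-}
\newcommand{\HFKH}{\widehat{\mathrm{HFK}}}
\newcommand{\HFH}{\widehat{\mathrm{HF}}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\EHL}{\underrightarrow{\mathrm{EH}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
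\newcommand{\tb}{\mathrm{tb}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\begin{document}

\title[Sutured limit homology via contact handles]{Sutured limit homology and knot Floer homology via contact handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sutured Floer homology, knot Floer homology, Legendrian knots}

\begin{abstract}
Etnyre, Vela-Vick and Zarev proved that the minus version of knot Floer homology is a direct limit of sutured Floer homology groups of the knot complement. We give a short proof of this theorem, gradings included, which does not use bordered Floer homology. Adding an annulus to a sutured Heegaard diagram realizes both stabilization maps as inclusions of complexes, and the groups in the directed system turn out to be the homologies of truncations of $\CFKM$ by degree in $U$. The only holomorphic curves we need to find are two embedded rectangles. The same diagrams identify the limit invariant of a Legendrian knot with the invariant of Lisca, Ozsv\'ath, Stipsicz and Szab\'o.
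\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The sutured Floer homology of Juh\'asz \cite{Ju1}, applied to a knot complement with two meridional sutures, is the hat version of knot Floer homology \cite{OS,Ra}. Etnyre, Vela-Vick and Zarev \cite{EVZ} discovered that the sutured theory also contains the minus version, with its module structure. One considers all longitudinal sutures at once and connects them by the contact gluing maps of Honda, Kazez and Mati\'c \cite{HKM2}. The proof in \cite{EVZ} computes these maps in bordered sutured Floer homology. Here we give a short proof which takes place on ordinary Heegaard diagrams.

\subsection{Limit Invariants}

Throughout, $\F=\Z/2$ and $K$ is an oriented null-homologous knot in a closed, connected, oriented $3$--manifold $Y$. Fix a Seifert surface $F$, and let $\mu$ and $\lambda$ be the meridian and Seifert longitude on the boundary of the exterior $Y(K)$. Let $\Gamma_n$ consist of two oppositely oriented curves parallel to $\lambda-n\mu$, and let $\Gamma_\mu$ consist of two meridians. A collar of $\partial Y(K)$ with $\Gamma_n$ on its inner boundary and $\Gamma_{n+1}$ on its outer boundary carries a negative and a positive basic slice. These induce commuting maps
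\[
\phi_-,\ \psi_+\colon \SFH(-Y(K),-\Gamma_n)\to \SFH(-Y(K),-\Gamma_{n+1}).
\]
The \emph{sutured limit homology} $\SFHL(-Y,K)$ is the direct limit of these groups under $\phi_-$, with $U$ acting by $\psi_+$. It has an absolute Alexander grading and an absolute $\Z/2$ Maslov grading, which we recall in Section~\ref{sub:gradings}. Our main purpose is to reprove the following result.

\begin{theorem}[Etnyre--Vela-Vick--Zarev \cite{EVZ}]\label{thm:main}
For every null-homologous knot $K\subset Y$ there is an isomorphism of $\F[U]$-modules
\[
I_-\colon \SFHL(-Y,K)\to \HFKM(-Y,K)
\]
which preserves the Alexander and $\Z/2$ Maslov gradings.
\end{theorem}

We deduce it from a description of the directed system before passing to the limit.

\begin{theorem}\label{thm:finite}
For each integer $N$ there is a doubly pointed Heegaard diagram for $(-Y,K)$ whose complex $\CFKM$ is a union of finite-dimensional subcomplexes $\FF_0\subset \FF_1\subset\cdots$, with $U\FF_k\subset\FF_{k+1}$, and there are isomorphisms
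\[
\SFH(-Y(K),-\Gamma_{N+k})\to H_*(\FF_k),\qquad k\geq 0,
\]
which carry $\phi_-$ to the map induced by inclusion and $\psi_+$ to the map induced by $U$.
\end{theorem}

Two further maps are defined in \cite{EVZ}. Attaching the negative basic slice from $\Gamma_n$ to $\Gamma_\mu$ gives the map $\phi_{SV}$ of Stipsicz and V\'ertesi \cite{SV}, with target $\HFKH(-Y,K)$. Attaching a contact $2$-handle along a meridian gives a map $\phi_{2h}$ with target $\HFH(-Y)$. Both are unchanged by precomposition with $\phi_-$, so they induce maps $\Phi_{SV}$ and $\Phi_{2h}$ on the limit. Let $p_*$ and $\pi_*$ be the maps from $\HFKM(-Y,K)$ to the same two groups obtained by setting $U=0$ and $U=1$ in the chain complex.

\begin{theorem}[\cite{EVZ}]\label{thm:maps}
The isomorphism of Theorem~\ref{thm:main} can be chosen so that $p_*\circ I_-=\Phi_{SV}$ and $\pi_*\circ I_-=\Phi_{2h}$.
\end{theorem}

\subsection{Legendrian and Transverse Invariants}

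If $K$ is Legendrian with $\tb(K)=-n$, the complement of a standard neighborhood has a contact invariant $\EH(K)\in\SFH(-Y(K),-\Gamma_n)$ \cite{HKM1}. Write $\EHL(K)$ for its image in the limit. Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} used open books to define a class $\LL(K)\in\HFKM(-Y,K)$, well defined up to graded automorphism. Both classes are unchanged by negative stabilization, and so give invariants of transverse knots.

\begin{theorem}[\cite{EVZ}]\label{thm:loss}
If $K$ is Legendrian, the isomorphism of Theorems~\ref{thm:main} and~\ref{thm:maps} can be chosen so that, in addition, $I_-(\EHL(K))=\LL(K)$.
\end{theorem}

We do not discuss the inverse limit invariants which are also introduced in \cite{EVZ}.

\subsection{Method and Related Work}

A meridional contact $2$-handle adds a band to a Heegaard diagram for $(-Y(K),-\Gamma_n)$. The result is a doubly pointed diagram for $K$, and its complex is visibly the mapping cone of a map of the form $Uf_1+f_2$. If we add an annulus in place of the band, we get a diagram for $(-Y(K),-\Gamma_{n+1})$ in which both $\phi_-$ and $\psi_+$ are inclusions of complexes. Moreover, the maps $f_1$ and $f_2$ of the new diagram are exactly these two inclusions. The rest is linear algebra.

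The proof in \cite{EVZ} needs the pairing theorem for bordered sutured manifolds, the computation of several $A_\infty$ bimodules, and an extension of the gluing maps to the bordered setting. That extension was announced by Zarev and established by Leigon and Salmoiraghi \cite{LS}, whose argument begins by describing the gluing map of a single contact handle on a Heegaard diagram. This description, in the form proved by Juh\'asz and Zemke \cite{JZ}, is the only computational fact about gluing maps that we need. We take the definitions from \cite{EVZ}, but none of its computations.

Golla \cite{Go} independently related the limit to $\HFKM$ for knots in $S^3$, starting from an explicit description of the groups and stabilization maps. The closest precedent for our argument is the theorem of Ghosh and Zemke \cite{GZ} that $\HFKM$ is the homology of the mapping cone of $U\phi_-+\psi_+$. In Heegaard Floer theory they derive it from the bordered computations of \cite{EVZ}. We read a chain-level form of it directly from the diagram. The specialization $U=1$ has an instanton counterpart in work of Li and Ye \cite{LY}. Writing a bypass as a contact $1$-handle followed by a contact $2$-handle is standard \cite{HKM1,Oz}, and Stipsicz and V\'ertesi \cite{SV} used it to compare $\EH(K)$ with the hat version of $\LL(K)$. Our way of controlling domains is the one used in \cite{HKM1} to show that the contact class is a cycle.

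\subsection*{Organization}
Section~\ref{sec:back} states the results we quote and recalls the gradings. In Section~\ref{sec:bypass} we build the diagrams, compute their complexes and identify the gluing maps. Section~\ref{sec:limit} proves Theorem~\ref{thm:finite}, and with it the ungraded form of Theorem~\ref{thm:main}. Section~\ref{sec:gradings} treats the natural maps and the gradings, and Section~\ref{sec:leg} treats the Legendrian invariants.

\section{Background}\label{sec:back}

This section collects the facts from contact geometry and sutured Floer homology on which the proof rests.

\subsection{Contact structures on thickened tori}

Our contact structures on $T^2\times[0,1]$ have convex boundary, with two dividing curves on each component. Such a structure is a \emph{basic slice} if it is tight and minimally twisting and its two boundary slopes form a basis of $H_1(T^2)$.

\begin{theorem}[Honda 2000, \cite{Ho}]\label{thm:honda}\leavevmode
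\begin{enumerate}
\item With given boundary conditions there are exactly two basic slices, up to isotopy relative to the boundary. They are distinguished by the sign of the relative Euler class.
\item A tight contact structure on $T^2\times[0,1]$ which is not minimally twisting contains boundary-parallel convex tori of every slope.
\item The union of a basic slice from $\Gamma_n$ to $\Gamma_{n+1}$ and a basic slice from $\Gamma_{n+1}$ to $\Gamma_\mu$ is overtwisted if their signs differ. If their signs agree, it is a basic slice of that sign.
\end{enumerate}
\end{theorem}

Signs are named so that the negative slice from $\Gamma_n$ to $\Gamma_{n+1}$ corresponds to negative stabilization of an oriented Legendrian knot.

\subsection{Sutured and knot Floer homology}\label{sub:sfh}

Let $(\Sigma,\balpha,\bbeta)$ be a sutured Heegaard diagram \cite{Ju1}. Domains always have multiplicity zero in the regions meeting $\partial\Sigma$, and the diagram is \emph{admissible} if no nonzero periodic domain is non-negative. We count holomorphic curves in $\Sigma\times[0,1]\times\R$ as in \cite{Li}, using generic almost complex structures for which every fiber $\{p\}\times[0,1]\times\R$ is holomorphic. By positivity of intersections, the domain of such a curve is non-negative, and apart from trivial strips the curve lies over the support of its domain. Hence the count for a domain depends only on a neighborhood of its support. When diagrams share a subsurface, we use the same almost complex structure over it.

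Let $Y(1)$ denote $Y$ minus a ball, with one suture. A doubly pointed diagram for $(-Y,K)$ can be viewed as a sutured diagram for $-Y(1)$, whose boundary plays the role of the basepoint $z$, together with a basepoint $w$. The complex $\CFKM$ is freely generated over $\F[U]$, and its differential weights each domain by $U^{n_w}$. Setting $U=1$ gives the complex computing $\HFH(-Y)$. Setting $U=0$ gives the sutured complex of the diagram with a disk about $w$ removed. The latter is a diagram for $(-Y(K),-\Gamma_\mu)$, and this is the identification of $\SFH(-Y(K),-\Gamma_\mu)$ with $\HFKH(-Y,K)$. Conversely, capping off any diagram for $(-Y(K),-\Gamma_\mu)$ gives a doubly pointed diagram for $K$ with one of its two orientations.

\subsection{Gluing maps and contact handles}

Suppose $(M,\Gamma)$ lies in the interior of $(M',\Gamma')$, and $\xi$ is a contact structure on the region between them with dividing set $\Gamma\cup\Gamma'$. If each component of that region meets $\partial M'$, there is a gluing map $\SFH(-M,-\Gamma)\to\SFH(-M',-\Gamma')$. It depends only on the isotopy class of $\xi$, is natural under diffeomorphisms, respects composition, and takes $\EH(\zeta)$ to $\EH(\zeta\cup\xi)$ for any contact structure $\zeta$ on $(M,\Gamma)$ \cite{HKM2,JTZ,JZ}. A contact structure with nonzero invariant is tight \cite{HKM1}. In the next statement, handles are attached to an invariant collar of $\partial M$.

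\begin{theorem}[Juh\'asz--Zemke 2020, {\cite[Sections 1.1, 3.3 and 5]{JZ}}]\label{thm:JZ}
Let $(\Sigma,\balpha,\bbeta)$ be an admissible diagram for $(-M,-\Gamma)$.
\begin{enumerate}
\item Attaching a contact $1$-handle adds a band to $\Sigma$ at the feet of the handle. The gluing map is the identity on generators.
\item Suppose a contact $2$-handle is attached along a curve $m$ meeting $\Gamma$ twice. The two halves of $m$ give arcs $a\subset\Sigma\setminus\balpha$ and $b\subset\Sigma\setminus\bbeta$ with the same endpoints. Add a band at these endpoints, displace the ends of $b$ slightly, and close up $a$ and $b$ to curves $\alpha_0$ and $\beta_0$ which cross once in the band, at a point $c$. This gives a diagram for the new manifold, and the gluing map is $\x\mapsto\x\times c$.
\end{enumerate}
\end{theorem}

Two opposite quadrants at $c$ meet the boundary; we call them \emph{wide}. The other two lie between $\alpha_0$ and $\beta_0$; we call them \emph{thin}. The handedness of the crossing is that of the contact class: a thin quadrant is a corner at which domains end, rather than begin. We draw $\Sigma$ from the side on which $b$ arrives at $\partial\Sigma$ to the left of $a$. This condition then holds at both ends; see the left of Figure~\ref{fig:pieces}.

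\subsection{Gradings}\label{sub:gradings}

The Alexander grading of a generator $\x$ for $\Gamma_\mu$ is $\frac12\langle c_1(\mathfrak{s}(\x)),[F]\rangle$, where $c_1$ is the relative Chern class. For $\Gamma_n$ it is the same expression plus $(1-n)/2$. Gluing maps extend relative $\mathrm{Spin}^c$ structures by the contact plane field \cite{Ju2}, and the shift is chosen to absorb the Euler classes of the negative basic slices. The Maslov grading lifts the relative $\Z/2$-grading given by the signs of the points of $\mathbb{T}_\alpha\cap\mathbb{T}_\beta$. For $\Gamma_\mu$ one takes the usual lift from knot Floer homology, and for $\Gamma_n$ one takes lifts for which the basic slice maps are even (see Remark~\ref{rem:parity}). These are the normalizations of \cite{EVZ}, and we use only the following features of them.
\begin{enumerate}
\item[(G1)] The difference of the Alexander gradings of $\x$ and $\y$ is the intersection number with $F$ of the class $\epsilon(\x,\y)\in H_1(Y(K))$ obtained by joining them along the $\alpha$- and $\beta$-curves. Their Maslov gradings agree exactly when their signs do.
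\item[(G2)] The maps $\phi_-$ and $\phi_{SV}$ have bidegree $(0,0)$, and $\psi_+$ has bidegree $(-1,0)$.
\end{enumerate}
On knot Floer homology, $p_*$ has bidegree $(0,0)$ and $U$ has bidegree $(-1,0)$.

\section{Bypass Attachment Maps}\label{sec:bypass}

In this section we enlarge a diagram for $(-Y(K),-\Gamma_n)$ in two ways. We first compute the resulting complexes, and then determine what the new diagrams and their inclusion maps represent.

\subsection{The Geometric Setup}

\begin{definition}
A \emph{marked diagram} for $\Gamma_n$ is an admissible diagram $\HD=(\Sigma,\balpha,\bbeta)$ for $(-Y(K),-\Gamma_n)$, with boundary components numbered $\gamma_1$ and $\gamma_2$, together with the arcs $a$ and $b$ which Theorem~\ref{thm:JZ}(2) associates to a meridian $m$ meeting each suture once.
\end{definition}

Every admissible diagram can be marked. The arcs $a$ and $b$ run from $\gamma_1$ to $\gamma_2$, and may cross each other.

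\subsubsection*{The band}
Let $\HD_{2h}$ be the diagram of Theorem~\ref{thm:JZ}(2). The thin quadrants at $c$ are triangles $T_1$ and $T_2$ in the band, with $T_i$ adjacent to $\gamma_i$. Place a basepoint $w$ in $T_1$, and let $\HD_\mu$ be the result of removing a small disk about $w$.

\subsubsection*{The annulus}
Let $P=(\R/8\Z)\times[0,10]$, with coordinates $(\theta,t)$. Glue $P$ to $\Sigma$ along small neighborhoods of the intervals $[-1,0]\times\{0\}$ and $[0,1]\times\{10\}$, placed on $\gamma_1$ and $\gamma_2$ where the ends of the band would go. Close up $a$ by the segment $\theta=0$ and $b$ by the segment $\theta=t-1$, and again call the resulting curves $\alpha_0$ and $\beta_0$. Denote this diagram by $\HD'$. In $P$ the two curves cross at
\[
c_1=(0,1)\qquad\text{and}\qquad c_2=(0,9),
\]
each time with the handedness of $c$. They cut $P$ into two triangles, again called $T_1$ and $T_2$, and two regions which meet the boundary. See the middle of Figure~\ref{fig:pieces}.

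The surface of $\HD'$ has two boundary components. Let $\gamma_1'$ be the one containing most of $\gamma_1$ and of the circle $t=0$, and let $\gamma_2'$ be the other. Let $a'\subset P$ be the segment $\theta=4$, and let $b'\subset P$ be the segment $\theta=5+3t/5$. These arcs are disjoint, and $b'$ arrives at the boundary to the left of $a'$ at both ends. The only crossings between them and the curves of $\HD'$ are
\[
u=a'\cap\beta_0=(4,5)\qquad\text{and}\qquad v=b'\cap\alpha_0=(0,5).
\]
Thus the band construction applies to $(\HD',a',b')$. It gives a diagram $\HD'_{2h}$ with a new crossing $c'$. In general, primes denote objects built from $(\HD',a',b')$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.43cm,y=0.38cm,font=\small]
% the band
\begin{scope}
\fill[black!15] (-2,0)--(0,0)--(0,5)--cycle;
\fill[black!15] (2,10)--(0,10)--(0,5)--cycle;
\draw[very thick] (-3,0)--(-3,10);
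\draw[very thick] (3,0)--(3,10);
\draw[dotted] (-3,0)--(3,0);
\draw[dotted] (-3,10)--(3,10);
\draw[red,thick] (0,0)--(0,10);
\draw[blue,thick] (-2,0)--(2,10);
\fill (0,5) circle (1.7pt) node[right] {$c$};
\node at (-0.7,1.1) {$w$};
\node[below] at (-1,0) {$T_1$};
\node[above] at (1,10) {$T_2$};
\node[red,left] at (0,8) {$\alpha_0$};
\node[blue,right] at (1,7.3) {$\beta_0$};
\end{scope}
% the annulus
\begin{scope}[shift={(7.5,0)}]
\fill[black!15] (-1,0)--(0,0)--(0,1)--cycle;
\fill[black!15] (1,10)--(0,10)--(0,9)--cycle;
\draw[dashed] (-2,0)--(-2,10);
\draw[dashed] (6,0)--(6,10);
\draw[very thick] (-2,0)--(-1.3,0) (0.3,0)--(6,0);
\draw[very thick] (-2,10)--(-0.3,10) (1.3,10)--(6,10);
\draw[dotted] (-1.3,0)--(0.3,0) (-0.3,10)--(1.3,10);
\draw[red,thick] (0,0)--(0,10);
\draw[blue,thick] (-1,0)--(6,7) (-2,7)--(1,10);
\fill (0,1) circle (1.7pt);
\fill (0,9) circle (1.7pt);
\node at (1,0.8) {$c_1$};
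\node at (-0.9,9.2) {$c_2$};
\node[below] at (-0.5,0) {$T_1$};
\node[above] at (0.5,10) {$T_2$};
\node[red,right] at (0,6) {$\alpha_0$};
\node[blue] at (4.2,4) {$\beta_0$};
\end{scope}
% the annulus with its new arcs
\begin{scope}[shift={(18,0)}]
\fill[black!15] (-1,0)--(0,0)--(0,1)--cycle;
\fill[black!15] (1,10)--(0,10)--(0,9)--cycle;
\fill[yellow!35] (4,0)--(5,0)--(6,1.667)--(6,7)--(4,5)--cycle;
\fill[yellow!35] (-2,1.667)--(0,5)--(0,9)--(-2,7)--cycle;
\fill[green!18] (0,1)--(4,5)--(4,10)--(3,10)--(0,5)--cycle;
\draw[dashed] (-2,0)--(-2,10);
\draw[dashed] (6,0)--(6,10);
\draw[very thick] (-2,0)--(-1.3,0) (0.3,0)--(3.7,0) (5.3,0)--(6,0);
\draw[very thick] (-2,10)--(-0.3,10) (1.3,10)--(2.7,10) (4.3,10)--(6,10);
\draw[dotted] (-1.3,0)--(0.3,0) (3.7,0)--(5.3,0);
\draw[dotted] (-0.3,10)--(1.3,10) (2.7,10)--(4.3,10);
\draw[red,thick] (0,0)--(0,10) (4,0)--(4,10);
\draw[blue,thick] (-1,0)--(6,7) (-2,7)--(1,10);
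\draw[blue,thick] (5,0)--(6,1.667) (-2,1.667)--(3,10);
\fill (0,1) circle (1.7pt);
\fill (0,9) circle (1.7pt);
\fill (4,5) circle (1.7pt);
\fill (0,5) circle (1.7pt);
\node at (1,0.8) {$c_1$};
\node at (-0.9,9.2) {$c_2$};
\node at (3.4,5.4) {$u$};
\node at (0.6,4.7) {$v$};
\node at (5,3.3) {$R_1$};
\node at (-1,6) {$R_1$};
\node at (2.2,6) {$R_2$};
\node[red,below] at (3.9,0) {$a'$};
\node[blue,below] at (5.2,0) {$b'$};
\end{scope}
\end{tikzpicture}
\caption{The band in $\HD_{2h}$, the annulus $P$ in $\HD'$, and the same annulus in $\HD'_{2h}$. Heavy lines are boundary, dashed sides are identified, and the surface continues across the dotted intervals. On the right, $R_1$ and $R_2$ continue into the new band, where each has a corner at $c'$.}
\label{fig:pieces}
\end{figure}

\subsection{Computation of Complexes}

Let $C$ and $C'$ be the sutured complexes of $\HD$ and $\HD'$, and let $D$ be the complex of $(\HD_{2h},w)$ over $\F[U]$. For a generator $\x$ of $C$, set
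\[
\phi(\x)=\x\times c_2\in C'\qquad\text{and}\qquad \psi(\x)=\x\times c_1\in C'.
\]
We regard $C$ as a subspace of $D$ by $\x\mapsto\x\times c$. Let $Q$ be the $\F$-span of the generators of $\HD_{2h}$ which do not contain $c$. These lie in $\Sigma$, so they are also the generators of $\HD'$ which contain neither $c_1$ nor $c_2$. Define
\[
\partial_Q\colon Q\to Q\qquad\text{and}\qquad f_1,f_2\colon Q\to C
\]
by counting index one curves in $\HD_{2h}$ whose multiplicities in $(T_1,T_2)$ are $(0,0)$, $(1,0)$ and $(0,1)$, respectively. We will never need to compute these three maps for the initial diagram.

\begin{lemma}\label{lem:complexes}
The diagrams $\HD_{2h}$ and $\HD'$ are admissible, and the following hold.
\begin{enumerate}
\item $D=Q[U]\oplus C[U]$. The second summand is a subcomplex, with the differential of $C$, and for $\q\in Q$,
\[
\partial\q=\partial_Q\q+Uf_1\q+f_2\q.
\]
\item $C'=Q\oplus\psi C\oplus\phi C$. The maps $\phi$ and $\psi$ are injective chain maps, and for $\q\in Q$,
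\[
\partial\q=\partial_Q\q+\psi f_1\q+\phi f_2\q.
\]
\item There is an identification of complexes $Q'=C$ under which $f_1'=\phi$ and $f_2'=\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be one of the crossings $c,c_1,c_2,c'$, in any of our diagrams. The wide quadrants at $d$ lie in regions meeting the boundary. So the multiplicities $s_1,s_2$ of a domain from $\x$ to $\y$ in the two thin quadrants satisfy
\begin{equation}\label{eq:corner}
s_1+s_2=[d\in\y]-[d\in\x],
\end{equation}
where a bracket equals $1$ or $0$ according to whether the condition inside it holds. In particular, a non-negative periodic domain vanishes on the band or annulus. Its boundary therefore involves neither $\alpha_0$ nor $\beta_0$, and it is a periodic domain of $\HD$. This proves admissibility. From now on all domains are non-negative.

(1) By \eqref{eq:corner}, a domain starting at $\x\times c$ ends at some $\y\times c$ and vanishes on the band. The part of its boundary on $\alpha_0$ is a cycle which vanishes near $c$, so it is zero, and likewise for $\beta_0$. Thus it is a domain of $\HD$. A domain starting in $Q$ either ends in $Q$ and vanishes on the band, or ends at some $\y\times c$ and covers exactly one of $T_1$ and $T_2$, once. Since $w\in T_1$, this is (1).

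(2) Apply \eqref{eq:corner} at $c_1$ and $c_2$, noting that no generator contains both. As before, a domain starting at $\x\times c_i$ ends at some $\y\times c_i$ and is a domain of $\HD$. A domain starting in $Q$ either ends in $Q$ and vanishes on $P$, or ends at some $\y\times c_i$ and meets $P$ exactly in $T_i$, with multiplicity one. For each $i$, neighborhoods of $\Sigma\cup T_i$ in $\HD'$ and in $\HD_{2h}$ are identified, with $c_i$ corresponding to $c$. So these domains and their counts are those defining $\partial_Q$ and $f_i$.

(3) In $\HD'_{2h}$, the curve containing $a'$ meets the $\beta$-curves only at $u$ and $c'$, and the curve containing $b'$ meets the $\alpha$-curves only at $v$ and $c'$. Hence the generators of $Q'$ are exactly the $\x\times\{u,v\}$, where $\x$ is a generator of $C$.

Outside $\Sigma$, a domain can cover only $T_1$, $T_2$ and two embedded rectangles, shown on the right of Figure~\ref{fig:pieces}. The rectangle $R_1$ contains $T_1'$ and has corners $c',u,c_2,v$. The rectangle $R_2$ contains $T_2'$ and has corners $c',u,c_1,v$. The thin quadrants lie in $R_1$ and $R_2$ at $c'$, in $T_1$ and $R_2$ at $c_1$, and in $T_2$ and $R_1$ at $c_2$.

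Consider a domain starting at $\x\times\{u,v\}$. If it ends in $Q'$, then by \eqref{eq:corner} it vanishes on all four of these pieces, and as in (1) it is a domain of $\HD$. So $Q'=C$ as complexes. Otherwise it covers exactly one of the rectangles, once; suppose this is $R_1$. Equation \eqref{eq:corner} at $c_2$ shows that it misses $T_2$ and ends at some $\y\times\{c_2,c'\}$. Equation \eqref{eq:corner} at $c_1$ then shows that it misses $T_1$. It is therefore the disjoint union of $R_1$ and a domain of $\HD$ from $\x$ to $\y$. If the total index is one, the latter domain has index zero, and it has a holomorphic representative only if it is trivial. An embedded rectangle counts once, so $f_1'(\x)=\x\times c_2$. The same argument for $R_2$ gives $f_2'(\x)=\x\times c_1$.
\end{proof}

Parts (1) and (3) together say that
\begin{equation}\label{eq:cone}
D'=\mathrm{Cone}\bigl(U\phi+\psi\colon C[U]\to C'[U]\bigr).
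\end{equation}

\subsection{Computation of Gluing Maps}

The sutures $\gamma_1$ and $\gamma_2$ run in opposite directions along $K$, so the orientation of $K$ distinguishes the two ways of numbering them.

\begin{proposition}\label{prop:gluing}
For one of these two numbering conventions, which we call \emph{standard}, every marked diagram for $\Gamma_n$ has the following properties.
\begin{enumerate}
\item $(\HD',a',b')$ is a marked diagram for $\Gamma_{n+1}$, with the standard numbering. The maps $\phi$ and $\psi$ induce $\phi_-$ and $\psi_+$.
\item $(\HD_{2h},w)$ is a doubly pointed diagram for $(-Y,K)$, so $D$ is its complex $\CFKM$. The inclusion $C\to D$ induces $\phi_{SV}$ on setting $U=0$, and $\phi_{2h}$ on setting $U=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The assertion about $\phi_{2h}$ is Theorem~\ref{thm:JZ}(2). For the rest, we recognize the maps as gluing maps for thickened tori, and then identify the contact structures by testing them on one example.

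\smallskip
\emph{Step 1: Handle decompositions.}
Cut $\HD'$ along a properly embedded arc in $P$ which passes through $c_2$ by way of its wide quadrants and meets the curves nowhere else. What remains is the boundary sum of $\Sigma$ with an annulus; that is, $\Sigma$ with one band attached along $\gamma_1$. By Theorem~\ref{thm:JZ}, $\HD'$ is obtained from $\HD$ by attaching a contact $1$-handle and then a contact $2$-handle, and the composite gluing map is $\phi$. A half turn of $P$ exchanges $c_1$ and $c_2$, so cutting through $c_1$ gives a second such description, with gluing map $\psi$. Both describe the pair of sutured manifolds built from the diagrams $\HD\subset\HD'$. We thus have two contact structures on a single layer $W$ attached to $\partial Y(K)$: a structure $\xi_1$ inducing $\psi$, and a structure $\xi_2$ inducing $\phi$.

Cutting $\HD_\mu$ through $c$ also leaves the boundary sum of $\Sigma$ with an annulus, namely a neighborhood of the hole at $w$. So the map $\x\mapsto\x\times c$ into the complex of $\HD_\mu$ is the gluing map of a contact structure $\eta$ on a layer $W_\mu$, again made of a $1$-handle and a $2$-handle.

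In each case let $\kappa$ be the core circle of the annulus. The attaching curve of the $2$-handle follows $m$, except that it makes one turn around the annulus. Hence it runs over the $1$-handle exactly once, and its class is $\pm\mu\pm\kappa$. The handles therefore cancel topologically, the layer is $T^2\times[0,1]$, and $\kappa=\pm\mu$ in its homology. Each layer has two outer sutures. In $W_\mu$ one of them is $\kappa$, so they form $\Gamma_\mu$. In $W$ we have $\gamma_1'=\gamma_1\pm\kappa$, so they form $\Gamma_{n+1}$ or $\Gamma_{n-1}$, and $\gamma_1'$ runs along $K$ in the same direction as $\gamma_1$. Finally, $a'$ and $b'$ differ by one turn around $P$, so together they form a meridian.

\smallskip
\emph{Step 2: The layers are basic slices.}
The handles in Step~1 are determined by the torus $\partial Y(K)$, its oriented and numbered sutures, and the curve $m$. Any two such configurations are related by an orientation-preserving diffeomorphism. It is therefore enough to identify $\xi_1$, $\xi_2$ and $\eta$ in one example.

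Let $\Sigma$ be an annulus with no curves, and let $a$ and $b$ be disjoint, as $a'$ and $b'$ are in $P$. The sutured manifold is a solid torus with two longitudinal sutures. We have $Q=0$, and $C$ has a single generator $\e$, which is the contact invariant of the tight structure $\zeta$ on this solid torus. The diagram $\HD_{2h}$ has genus one and a single generator $\e\times c$. So attaching a contact $2$-handle along $m$ gives a contact structure on $S^3(1)$ with nonzero invariant, which must be tight. It follows that $\zeta$ is the complement of a standard neighborhood of a Legendrian unknot in the tight $S^3$, with meridian $m$. The sutures are longitudes of the complementary solid torus, so $\tb=\pm1$, and Bennequin's inequality gives $\tb=-1$. Thus $n=1$ in this example.

By Lemma~\ref{lem:complexes}, $C'$ has basis $\{\psi\e,\phi\e\}$ and zero differential, while the complex of $\HD_\mu$ has the single generator $\e\times c$. Hence $\zeta\cup\xi_1$, $\zeta\cup\xi_2$ and $\zeta\cup\eta$ have nonzero invariants, and are tight structures on the exterior of the unknot. None of them contains a boundary-parallel convex torus with dividing curves parallel to $\lambda$, since such a torus would give an overtwisted disk. This rules out $\Gamma_{n-1}=\Gamma_0$ as the outer sutures of $W$. By Theorem~\ref{thm:honda}(2), it also shows that all three layers are minimally twisting. So they are basic slices. Since $\psi\e\neq\phi\e$ in homology, $\xi_1$ and $\xi_2$ have opposite signs.

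\smallskip
\emph{Step 3: Signs and orientations.}
If $\gamma_1$ runs along the knot in the same direction in two configurations, then the diffeomorphism of Step~2 preserves $\mu$ and the signs of basic slices. Renumbering the sutures exchanges $\xi_1$ and $\xi_2$. So there is one numbering convention for which $\xi_2$ is always negative, and we call it standard. By Step~1 it passes from $\HD$ to $\HD'$. This proves (1).

For the same reason, the sign of $\eta$ and the orientation which $(\HD_{2h},w)$ gives to $K$ can be checked on any one diagram with the standard numbering. We use the diagram $\HD'$ of our example. By \eqref{eq:cone}, its complex $D'$ has three generators, with the single relation
\[
\partial(\e\times\{u,v\})=U(\phi\e\times c')+\psi\e\times c'.
\]
At $U=0$ the class $\phi\e\times c'$ is nonzero. Hence $\zeta\cup\xi_2\cup\eta'$ is tight, and $\eta'$ is negative by Theorem~\ref{thm:honda}(3). The relation also shows that, for the orientation of the knot given by the diagram, the Alexander grading of $\psi\e\times c'$ is one less than that of $\phi\e\times c'$. By (G1) and (G2) the same is true for the given orientation of the knot. Reversing the orientation negates relative Alexander gradings, so the two orientations agree. This proves (2).
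\end{proof}

\section{Limit Invariants and Knot Floer Homology}\label{sec:limit}

We now prove Theorem~\ref{thm:finite}. All marked diagrams have the standard numbering. Writing a subscript $\leq k$ for polynomials of degree at most $k$, define
\[
\FF_kD=Q[U]_{\leq k-1}\oplus C[U]_{\leq k},\qquad k\geq0.
\]
By Lemma~\ref{lem:complexes}(1) these are subcomplexes of $D$. They exhaust $D$, and they satisfy $\FF_0D=C$ and $U\FF_kD\subset\FF_{k+1}D$. By Lemma~\ref{lem:complexes}(2),
\[
D'=Q'[U]\oplus Q[U]\oplus\psi C[U]\oplus\phi C[U].
\]
Define an $\F[U]$-linear map $\rho\colon D'\to D$ which vanishes on $Q'$ and, for $\q\in Q$ and $\x\in C$, satisfies
\[
\rho(\q)=\q,\qquad \rho(\phi\x)=\x,\qquad \rho(\psi\x)=U\x.
\]

\begin{lemma}\label{lem:rho}
The map $\rho$ is a chain map, and it restricts to a quasi-isomorphism $\FF_kD'\to\FF_{k+1}D$ for every $k\geq0$.
\end{lemma}

\begin{proof}
On $\phi C$ and $\psi C$, the map $\rho$ clearly commutes with the differentials. It does so on $Q$ because it sends $\psi f_1\q+\phi f_2\q$ to $Uf_1\q+f_2\q$. It does so on $Q'$ by \eqref{eq:cone}, because $\rho(U\phi\x+\psi\x)=0$.

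The restriction of $\rho$ to
\[
\FF_kD'=Q'[U]_{\leq k-1}\oplus Q[U]_{\leq k}\oplus\psi C[U]_{\leq k}\oplus\phi C[U]_{\leq k}
\]
has image $Q[U]_{\leq k}\oplus C[U]_{\leq k+1}=\FF_{k+1}D$. Its kernel is
\[
Q'[U]_{\leq k-1}\oplus(U\phi+\psi)\,C[U]_{\leq k-1}.
\]
Since $Q'=C$ and $U\phi+\psi$ is injective, \eqref{eq:cone} shows that this kernel is the mapping cone of an isomorphism. It is therefore acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose a marked diagram $\HD^0$ for $\Gamma_N$, and set $\HD^{k+1}=(\HD^k)'$. Let $C^k$ and $D^k$ be the associated complexes. By Proposition~\ref{prop:gluing}, $D^0$ is the complex $\CFKM$ of a diagram for $(-Y,K)$, the homology of $C^k$ is $\SFH(-Y(K),-\Gamma_{N+k})$, and $\phi,\psi\colon C^k\to C^{k+1}$ induce $\phi_-$ and $\psi_+$. Put $\FF_k=\FF_kD^0$. By Lemma~\ref{lem:rho}, the composition
\[
j_k\colon\ C^k=\FF_0D^k\xrightarrow{\ \rho\ }\FF_1D^{k-1}\xrightarrow{\ \rho\ }\cdots\xrightarrow{\ \rho\ }\FF_kD^0=\FF_k
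\]
is a quasi-isomorphism. Since $\rho\phi\x=\x$ and $\rho\psi\x=U\x$, we have $j_{k+1}\phi=j_k$ and $j_{k+1}\psi=Uj_k$.
\end{proof}

Homology commutes with increasing unions, so the maps $j_k$ induce an isomorphism of $\F[U]$-modules
\begin{equation}\label{eq:iso}
I_-\colon\SFHL(-Y,K)\longrightarrow\varinjlim H_*(\FF_k)=\HFKM(-Y,K).
\end{equation}
This is Theorem~\ref{thm:main}, apart from the gradings. Let $\iota_n$ denote the canonical map from $\SFH(-Y(K),-\Gamma_n)$ to the limit. Because $j_0$ is the inclusion of $C^0$ in $D^0$, we also know that
\begin{equation}\label{eq:base}
I_-\circ\iota_N\quad\text{is induced by}\quad \x\mapsto\x\times c.
\end{equation}

\begin{remark}
The passage from $Q\rightrightarrows C$ to $C\rightrightarrows C'$ in Lemma~\ref{lem:complexes} is a chain-level form of the reflection functor of Bernstein, Gelfand and Ponomarev \cite{BGP} for the Kronecker quiver.
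\end{remark}

\section{Natural Maps and Gradings}\label{sec:gradings}

To finish the proof of Theorem~\ref{thm:main}, we take advantage of the freedom to choose $N$. The module $\HFKM(-Y,K)$ is finitely generated, so by \eqref{eq:iso} the same is true of $\SFHL(-Y,K)$. Hence, for all sufficiently large $N$, the image of $\iota_N$ generates $\SFHL(-Y,K)$ over $\F[U]$. From now on we construct $I_-$ from a marked diagram for such an $N$. It is then determined by \eqref{eq:base}.

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
By \eqref{eq:base} and Proposition~\ref{prop:gluing}(2), both identities hold on the image of $\iota_N$. Since $p_*U=0$ and $\pi_*U=\pi_*$, it remains to check that $\Phi_{SV}U=0$ and $\Phi_{2h}U=\Phi_{2h}$. By \eqref{eq:cone}, the composition of $U\phi+\psi$ with the inclusion $C'[U]\to D'$ is null-homotopic. Setting $U=0$ gives $\phi_{SV}\psi_+=0$, and setting $U=1$ gives $\phi_{2h}\psi_+=\phi_{2h}\phi_-=\phi_{2h}$. These are the required identities.
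\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the gradings remain, and we may assume that $\HFKM(-Y,K)\neq0$. The map $\x\mapsto\x\times c$ multiplies all signs by the same factor. It also preserves the classes $\epsilon(\x,\y)$, since we may join $c$ to itself by constant paths. By (G1) and \eqref{eq:base}, the map $I_-\circ\iota_N$ is homogeneous of some bidegree $\delta$. The image of $\iota_N$ generates, and $U$ has bidegree $(-1,0)$ on both sides. So $I_-$ is homogeneous of bidegree $\delta$.

The kernel of $p_*$ is the image of $U$. This is a proper submodule, since the Alexander grading on $\HFKM(-Y,K)$ is bounded above. Thus $\Phi_{SV}=p_*\circ I_-$ is nonzero and has bidegree $\delta$. By (G2), $\delta=(0,0)$.
\end{proof}

\begin{remark}\label{rem:parity}
Proposition~\ref{prop:gluing} also shows that the Maslov gradings can be normalized as in (G2). The maps $\phi_-$, $\psi_+$ and $\phi_{SV}$ are homogeneous, and the first two have the same parity because $c_1$ and $c_2$ have the same sign. Choose the lifts for successive $n$ so that $\phi_-$ is even. Since $\phi_{SV}\phi_-=\phi_{SV}$, all the nonzero maps $\phi_{SV}$ then have the same parity, and one overall shift makes them even.
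\end{remark}

\section{Equivalence of Legendrian Invariants}\label{sec:leg}

For a Legendrian knot, the diagram which defines $\LL(K)$ is already of the form $\HD_{2h}$, and so Theorem~\ref{thm:loss} follows from \eqref{eq:base}.

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Neither invariant changes under negative stabilization. We may therefore assume that $N=-\tb(K)$ is as large as Section~\ref{sec:gradings} requires.

The diagram of \cite{LOSS} comes from an open book with $K$ on a page. It has curves $\alpha_i,\beta_i$ for $0\leq i\leq r$, which cross on that page at points $x_i$, and only $\alpha_0$ and $\beta_0$ meet $K$. The class $\LL(K)$ is represented by $\{x_0,\dots,x_r\}$. Isotope $K$ on the page so that it passes through $x_0$ by way of the two quadrants in the region of $z$. Remove a thin annular neighborhood of $K$ from the page, and erase $\alpha_0$ and $\beta_0$. Stipsicz and V\'ertesi \cite[Section~4]{SV} show that the result is a diagram $\HD$ for $(-Y(K),-\Gamma_N)$ in which $\{x_1,\dots,x_r\}$ represents $\EH(K)$. It is admissible, by \eqref{eq:corner} applied at the points $x_i$.

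The remnants of $\alpha_0$ and $\beta_0$ are arcs $a$ and $b$. They form a meridian of $K$, since the compressing disks of $\alpha_0$ and $\beta_0$ fit together into a meridian disk of the deleted solid torus. The annulus we removed is the union of a band containing $x_0$ and a disk in the region of $z$. Hence $\HD_{2h}$ is the original diagram, with $c=x_0$. By \eqref{eq:base},
\[
I_-(\EHL(K))=[\{x_0,x_1,\dots,x_r\}].
\]

It remains to compare the two placements of $w$. In \cite{LOSS} it lies in one of the thin quadrants at $x_0$, and the two choices give $\LL(K)$ and $\LL(-K)$. That rule and ours both depend only on the direction of $K$ along the page, so they either always agree or always disagree. Let $K$ be the negative stabilization of the unknot with $\tb=-1$. Step~3 of the proof of Proposition~\ref{prop:gluing} shows that our class remains nonzero on setting $U=0$. On the other hand, $-K$ is a positive stabilization, so $\LL(-K)$ is divisible by $U$ \cite{LOSS}. Thus the two rules agree.
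\end{proof}

\end{document}
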